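# Universal logarithmic entanglement of eta-pairing towers in the spin-disordered Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudo-spin symmetry arranges the eigenstates of the spin-disordered Hubbard chain into eta-pairing towers. The entanglement gained along a tower is known when the reference state at its bottom has no doublons. In this work, we treat arbitrary reference states. We prove that, for every disorder realization and any reference density below half filling, almost all towers gain $\frac12\ln L_A+O(1)$ in a subsystem of $L_A$ sites. For a large bath we obtain an exact formula for the gain, with optimal bounds. We also determine, up to an additive constant, the least entanglement an eigenbasis can have in each pseudo-spin sector. Finally, we prove that the interacting open chain is almost surely non-degenerate at fixed electron number. Almost all of its half-filled eigenstates therefore violate the area law, at every disorder strength. The main tool is an estimate for the entropy of Clebsch–Gordan coefficients that is uniform in all quantum numbers.

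## I. INTRODUCTION

A many-body localized (MBL) system [1] fails to thermalize, and its highly excited eigenstates have area-law entanglement. Continuous non-abelian symmetries are believed to obstruct this behavior [2]. For $SU(2)$ chains, Ref. [3] argued heuristically that eigenstates are at least logarithmically entangled, and that such states are ultimately unstable to thermalization.

The Hubbard chain in a random magnetic field is a natural test case, because it retains the pseudo-spin $SU(2)$ symmetry [4]. Its eigenstates form towers, each built on a reference state by repeatedly adding an eta pair. Vafek, Regnault and Bernevig [5] computed the entanglement of the towers built on the vacuum and on spin-polarized states.

Yu, Luo and Clark [6] found an exactly logarithmic gain for dilute reference states made only of singlons (singly occupied sites). For a general dilute reference state they followed one block of the reduced density matrix. That block gains $\frac12\beta_A\ln L_A$, but its weight $\beta_A$ can be arbitrarily small and the other blocks are not controlled. Their evidence that generic towers gain a logarithm, and that many reference states are themselves log-law, is numerical.

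Later work has constructed exponentially many exactly localized eigenstates [7], bounded from above the entropy of towers built on matrix product states [8], and examined descendants of Bethe states in finite chains [9]. In a separate line of work, the maximally mixed singlet state was shown to have entanglement of formation $\frac12\ln L+O(1)$ [10–12], with a recent extension to thermal singlet states [13]. Ref. [11] also gives an exact expression for this quantity in the other $SU(2)$ sectors.

In this work, we remove the restrictions to doublon-free reference states and to low density, and we obtain the scaling in all sectors. All results are analytic.

### A. Overview of Results

The Hamiltonian is
$$H=-t\sum_{i\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+\text{h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_i h_iS^z_i,\tag{1}$$
on an open chain or an even ring of $L$ sites, with $h_i$ independent and uniform in $[-W,W]$. Only Sec. V uses more than the symmetry of $H$.

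A reference state $|\psi_0\rangle$ with $K$ electrons has pseudo-spin $j=(L-K)/2$. Its tower is $|\psi_N\rangle\propto\eta_+^N|\psi_0\rangle$, with $m=N-j$ and filling $\nu=N/2j$. As in Ref. [6], region I consists of the edges $|m|=j$, and region II is the interior. Let $S_N$ be the von Neumann entropy of $|\psi_N\rangle$ on any set $A$ of $L_A\le L/2$ sites, with complement $B$.

Our first main result is the law
$$S_N-S_0=\tfrac12\ln[1+\nu(1-\nu)L_A]+O(1).\tag{2}$$
In Sec. III we give a formula for $S_N-S_0$, with an error bound, that holds for every reference state. In Sec. IV we deduce Eq. (2) for almost all towers at any density $K/L<1$. This holds whether $S_0$ is area law or volume law.

Our second main result, also in Sec. IV, is that almost all eigenstates in a sector $(j,m)$ obey
$$S\ge\tfrac12\ln(1+L_A\sin^2\vartheta)-O(1),\qquad \sin^2\vartheta=1-\frac{m^2}{j(j+1)},\tag{3}$$
where $\sin\vartheta=1$ for $j=0$. This bound is optimal throughout both regions.

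In Sec. V we show that the eigenstates of the interacting open chain almost surely have definite $j$. A different choice of eigenbasis therefore cannot evade these results.

Below, $c$ denotes a positive absolute constant that may change from line to line. We write $x\asymp y$ when $y/c\le x\le cy$.

## II. PSEUDO-SPIN ALGEBRA ACROSS A CUT

### A. Subsystem pseudo-spins

The operators $\eta_-=\sum_i(-1)^ic_{i\uparrow}c_{i\downarrow}$, $\eta_+=\eta_-^\dagger$ and $\eta_0=\frac12\sum_i(n_{i\uparrow}+n_{i\downarrow}-1)$ generate $SU(2)$ and commute with $H-U\eta_0$. On each site, the empty state and the doublon form a doublet, and the two singlons are singlets.

The generators are even in the fermions, so $\vec\eta=\vec\eta_A+\vec\eta_B$ acts on an ordinary tensor product. Let $a$ and $b$ be the pseudo-spins of $A$ and $B$. Spin $j$ occurs at most once in $a\otimes b$, so every tower has the form
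$$|\psi_N\rangle=\sum_{a,b}\sqrt{p_{ab}}\;|\phi_{ab}\rangle\otimes|a,b;j,m\rangle .\tag{4}$$
Here $|\phi_{ab}\rangle$ is a unit vector in the product of the two multiplicity spaces. Neither it nor the probability $p_{ab}$ depends on $N$. Brackets around a function of $(a,b)$ denote its average with respect to $p_{ab}$.

We will use the non-negative integers $n=2j$, $N'=n-N$ and
$$k=a+b-j,\qquad n_A=2a-k,\qquad n_B=2b-k.\tag{5}$$
One can picture $k$ singlets crossing the cut, with $n_A+n_B=n$ pseudo-spins left unpaired. Since $n_A\le L_A$ and $n_B\le L_B$, we also have $n_A\ge L_A-K$ and $n_B\ge L_B-K$.

A component of $|\psi_0\rangle$ with $D$ doublons has $n+2D$ doublet sites, so $k\le D$ in it. Hence $\bar k=\langle k\rangle$ is at most the mean doublon number of the reference state.

### B. Entropy of Clebsch–Gordan coefficients

Let $F_m(a,b)$ be the entanglement entropy of $|a,b;j,m\rangle$, which is the Shannon entropy of its squared Clebsch–Gordan coefficients. With $C=j(j+1)$, $\Delta=a-b$ and $\Lambda=a+b+1$, define
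$$R^2=\frac{(C-\Delta^2)(\Lambda^2-C)}{4C},\qquad \omega=R\sin\vartheta .\tag{6}$$
For $j=0$ we set $R=a+\frac12$. The factors of $\omega^2$ can be written as
$$C-m^2=NN'+j,\quad C-\Delta^2=n_An_B+j,\quad \Lambda^2-C=(k+1)^2+j(2k+1).\tag{7}$$

In Wigner's vector model [14], $\vec\eta_A$ precesses on a circle of radius $R$, and $\eta_{0,A}$ oscillates with amplitude $\omega$. In Appendix A we prove that, for all admissible quantum numbers,
$$\big|F_m(a,b)-\ln(1+\omega)\big|\le c .\tag{8}$$

### C. Removing the coherences

The reduced density matrix $\rho_A$ of Eq. (4) is generally not block diagonal in $a$. Let $\tilde\rho_A$ be its block-diagonal part, and let $\mathsf H$ denote Shannon entropies of the distribution $p_{ab}$.

The difference $S(\tilde\rho)-S(\rho)$ is the relative entropy of $\rho$ with respect to $\tilde\rho$. It is therefore non-negative and convex in $\rho$. It equals the entropy of $a$ for a pure state, and so it is at most that entropy for any state. Tracing out $B$ removes all coherence in $b$, so $\rho_A$ is a mixture over $b$. Applying convexity to this mixture gives
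$$0\le S(\tilde\rho_A)-S_N\le \mathsf H(a|b).$$

Next, $\tilde\rho_A=\sum p_{ab}\rho_{ab}$, where $\rho_{ab}$ is the reduced state of a single term of Eq. (4). Terms with different $a$ have orthogonal supports, so the usual bounds on the entropy of a mixture give
$$0\le S(\tilde\rho_A)-\mathsf H(a)-\langle S(\rho_{ab})\rangle\le \mathsf H(b|a).$$

The entropy $S(\rho_{ab})$ is $F_m(a,b)$ plus the entanglement of $|\phi_{ab}\rangle$. Since $\mathsf H(a)\ge\mathsf H(a|b)$, we obtain
$$S_N\ge\langle F_m\rangle.\tag{9}$$

The same inequalities confine $S_N-\langle F_m\rangle$ to an interval that does not depend on $N$, of length $\mathsf H(a|b)+\mathsf H(b|a)$. Given one of $a$ and $b$, the other is fixed by $k$. Each conditional entropy is thus at most $\mathsf H(k)\le g(\bar k)$, where $g(x)=(1+x)\ln(1+x)-x\ln x$ is the entropy of the geometric distribution with mean $x$. Therefore
$$\big|S_N-S_0-\langle F_m-F_{-j}\rangle\big|\le 2g(\bar k).\tag{10}$$
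The unknown entanglement of the multiplicity vectors has cancelled.

## III. ENTANGLEMENT ENTROPY ALONG A TOWER

In this section $j>0$, and we prove three statements that hold for every reference state.

**(A)** Let $F^{\rm hyp}_N(n_A,n_B)$ be the entropy of the hypergeometric distribution $\binom{n_A}{r}\binom{n_B}{N-r}/\binom nN$. For all system sizes and all $N$,
$$\big|S_N-S_0-\langle F^{\rm hyp}_N\rangle\big|\le 3g(\bar k)+c\min(1,\bar k).\tag{11}$$

**(B)** Let $\rho$ be the reduced state of $|\psi_0\rangle$ on $A$. Put $\cos\theta=1-2\nu$ and $\mathcal R_\varphi=e^{-i\varphi\eta_{0,A}}e^{-i\theta\eta_{y,A}}$. As $j\to\infty$ at fixed $L_A$ and $\nu$, uniformly in the reference state,
$$S_N-S_0=\mathcal A+o(1),\qquad \mathcal A=S\Big(\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\mathcal R_\varphi\rho\,\mathcal R_\varphi^\dagger\Big)-S(\rho).\tag{12}$$
If $K\le L_A$, then
$$\frac12\ln\frac{4\nu(1-\nu)(L_A+2)}{\pi e\,(K+2)}\le\mathcal A\le\frac12\ln\Big[2\pi e\Big(\nu(1-\nu)L_A(K+1)+\frac1{12}\Big)\Big].\tag{13}$$
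At fixed $0<\nu<1$, both bounds are attained up to additive constants.

**(C)** If $K\le L_A$, then $S_N\ge\frac12\ln[1+\nu(1-\nu)(L_A-K)]-c$. For any $K$ and any $L_A\le j$, the average of $S_N$ over the $L$ cyclic translates of $A$ obeys
$$\overline{S_N}\ge\frac jL\ln[1+\nu(1-\nu)L_A]-c.\tag{14}$$

### A. Arbitrary reference states

We compare $(a,b)$ with $(a-\frac k2,b-\frac k2)$. The second pair has the same $j$, $n_A$ and $n_B$, but no singlets across the cut. Its squared Clebsch–Gordan coefficients are hypergeometric, so for this pair $F_m=F_N^{\rm hyp}$ and $F_{-j}=0$.

By Eq. (7), restoring the $k$ singlets multiplies $\omega$ by a factor between $1$ and $k+1$. It therefore raises $\ln(1+\omega)$ by an amount between $0$ and $\ln(k+1)$, both at $m$ and at $-j$. Eq. (8) then gives
$$|F_m-F_{-j}-F_N^{\rm hyp}|\le\ln(k+1)+c\min(1,k),$$
where we used that the left side vanishes at $k=0$. We average, use $\langle\ln(k+1)\rangle\le\ln(1+\bar k)\le g(\bar k)$, and insert the result in Eq. (10). This proves (A).

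Eqs. (7) and (8) at $k=0$ also give
$$F_N^{\rm hyp}=\tfrac12\ln(1+\sigma^2)+O(1),\qquad\sigma^2=\nu(1-\nu)\,n_An_B/n,\tag{15}$$
and Stirling's formula gives $F_N^{\rm hyp}=\frac12\ln(2\pi e\sigma^2)+o(1)$ as $\sigma\to\infty$.

When $K\le L_A/2$ we have $n_A\asymp L_A$ and $n_B\asymp n$. Eq. (2) then holds for every reference state with a bounded mean doublon number. The singlon formula of Ref. [6] is the case $\bar k=0$. Eq. (11) also explains the numerical observation made there, that the formula remains accurate when doublons are rare.

Even the additive constant can be fixed when doublons are numerous. Consider the pair correlation across the cut,
$$\Pi=-\langle\psi_0|\eta_{+,B}\,\eta_{-,A}|\psi_0\rangle=\|\eta_{-,A}\psi_0\|^2 .$$
In $|a,b;j,-j\rangle$, the variable $r=a+\eta_{0,A}$ has the beta-binomial distribution proportional to $\binom{n_B+r}{r}\binom{n_A+k-r}{k-r}$, by Eq. (A7). Averaging $r(2a-r+1)$ over it gives
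$$\Pi=\Big\langle k\,\frac{(n_A+1)(n_B+1)(n+k+2)}{(n+2)(n+3)}\Big\rangle .$$
For $K\le L_A/2$ this implies $\bar k\le c\,\Pi/L_A$. If $\Pi/L_A\to0$ and $\nu(1-\nu)L_A\to\infty$, we conclude that
$$S_N-S_0=\tfrac12\big\langle\ln[2\pi e\,\nu(1-\nu)\,n_An_B/n]\big\rangle+o(1).\tag{16}$$
In particular, Eq. (16) applies to an interval whenever the pair correlations of the reference state decay exponentially.

### B. Large bath

Expand the operators on $A$ in irreducible tensors $T^{(l)}_q$, whose ranks satisfy $l\le L_A$. Only those with $q=0$ have a nonzero expectation value in $|\psi_N\rangle$. By the Wigner–Eckart theorem, this value is the one in $|\psi_0\rangle$ multiplied by
$$\frac{\langle j,m;l,0|j,m\rangle}{\langle j,-j;l,0|j,-j\rangle}\;\longrightarrow\;P_l(1-2\nu),$$
where $P_l$ is the Legendre polynomial [14]. Rotating $\rho$ by $\mathcal R_\varphi$ and averaging over $\varphi$ multiplies the same expectation value by $P_l(\cos\theta)$, and leaves the others zero. The two states on $A$ therefore agree in the limit, and continuity of the entropy proves Eq. (12).

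The quantity $\mathcal A$ is the entanglement asymmetry [15] of the rotated reference state. Asymmetries of the form $\frac12\ln L_A$ are known for matrix product states [16]. Eq. (13) needs no such structure.

*Upper bound.* The asymmetry is a relative entropy, so it is convex in $\rho$. It suffices to treat pure states with definite $\eta_{0,A}=x\le-(L_A-K)/2$. For such a state, $\mathcal A$ is the Shannon entropy of $\eta_{0,A}$ after the rotation. The variance of that variable is
$$\tfrac12\sin^2\theta\,\big(\langle\vec\eta_A^{\,2}\rangle-x^2\big)\le\nu(1-\nu)L_A(K+1).$$
The claim follows from the standard inequality for unit-spaced variables,
$$\mathsf H\le\tfrac12\ln\big[2\pi e\,({\rm Var}+\tfrac1{12})\big].\tag{17}$$

*Lower bound.* We follow the phase-estimation argument of Ref. [17]. By Holevo's theorem, $\mathcal A$ is at least the information that any measurement on $A$ reveals about a uniformly random $\varphi$.

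Measure $a$, and then perform the spin-coherent-state measurement. Its outcome is a unit vector $\hat e$ whose mean, at given $a$, is $\langle\vec\eta_A\rangle/(a+1)$. Let $\hat e_0$ be the image of $-\hat z$ under the rotation. Since $a\le L_A/2$, the mean of $|\hat e-\hat e_0|^2$ is at most $2(K+2)/(L_A+2)$.

The azimuthal angle $\epsilon\in[-\pi,\pi]$ between the two vectors is independent of $\varphi$, and it satisfies $|\hat e-\hat e_0|\ge|\epsilon|\sin\theta/\pi$. The information is at least $\ln2\pi-\frac12\ln(2\pi e\,\overline{\epsilon^2})$, which gives the left side of Eq. (13).

*Optimality.* Take $K$ even, $a=L_A/2$ and $b=(L_B-K)/2+k$, with $0\le k\le K/2$. As $L\to\infty$, the beta-binomial distribution above concentrates at $r=k$. The reduced reference state thus tends to $|a,-a+k\rangle$. The single term $k=K/2$ has $\omega^2\asymp\nu(1-\nu)L_A(K+1)$, so it attains the upper bound by Eq. (8).

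The equal superposition of all these terms has $S(\rho)=\ln(K/2+1)$. Its rotated and averaged state lives in one multiplet and is diagonal in $\eta_{0,A}$, with variance at most $cL_A(K+1)$. By Eq. (17), it attains the lower bound.

For $K=2L_A$, the same superposition has a rotation-invariant $\rho$ and gains nothing. These examples are pseudo-spin multiplets, and we do not claim that they are eigenstates of Eq. (1). They show that symmetry alone cannot give Eq. (2) for every tower.

### C. Absolute entanglement in region II

Eq. (7) and $\max(n_A,n_B)\ge j$ give $\omega^2\ge\frac13\nu(1-\nu)\min(n_A,n_B)$. Eqs. (8) and (9) then yield
$$S_N\ge\tfrac12\big\langle\ln[1+\nu(1-\nu)\min(n_A,n_B)]\big\rangle-c .\tag{18}$$
The first part of (C) follows from $\min(n_A,n_B)\ge L_A-K$.

If $L_A\le j$, then $n_A\le n_B$ and $\Delta\le0$. By the projection theorem, the mean of $-2\eta_{0,A}$ in $|a,b;j,-j\rangle$ is
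$$j+\frac{\Delta\Lambda}{j+1}\le j+\Delta=n_A .$$
The translation average of $\langle n_A\rangle$ is therefore at least $2jL_A/L$. By concavity, the logarithm in Eq. (18) is at least $(n_A/L_A)\ln[1+\nu(1-\nu)L_A]$. This proves Eq. (14).

For $L_A\ll L$, the coefficient $j/L$ is attained by a reference state made of one solid block of singlons. Intervals inside that block are unentangled along the whole tower.

## IV. ENTANGLEMENT OF TYPICAL EIGENSTATES

We now fix $(j,m,S^z_{\rm total})$ and take any orthonormal basis of this sector, such as the eigenbasis of one disorder realization. We prove two further statements.

**(D)** Let $K\le(1-\delta)L$ with $\delta>0$, and let $1\le\tau\le L_A$. All but a fraction $c_\delta e^{-\tau/c_\delta}$ of the towers satisfy
$$\max_N\Big|S_N-S_0-\tfrac12\ln[1+\nu(1-\nu)L_A]\Big|\le3\ln\tau+c_\delta,\tag{19}$$
where $c_\delta$ depends only on $\delta$.

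**(E)** Let $|S^z_{\rm total}|\le L/4$ and $\tau\ge0$. All but a fraction $ce^{-\tau}$ of the basis states satisfy
$$S\ge\tfrac12\ln(1+L_A\sin^2\vartheta)-\tau .\tag{20}$$
Conversely, the sector has a basis whose mean entropy is at most $\frac12\ln(1+L_A\sin^2\vartheta)+c$.

The mean of $p_{ab}$ over a basis is the normalized trace of a projector. It therefore depends neither on the basis nor on $m$. We call this distribution $\mathbb P$, with expectation $\mathbb E$, and estimate it in Appendix B.

### A. Towers at finite density

For $n\ge\delta L$, Appendix B gives
$$\mathbb P(k\ge\tau)\le c_\delta e^{-\tau/c_\delta},\qquad \mathbb P\big(\min(n_A,n_B)<\tfrac12\delta L_A\big)\le c_\delta e^{-L_A/c_\delta}.\tag{21}$$
The first bound provides an exponential moment of $k$. By Jensen's and Markov's inequalities, all but the stated fraction of towers have $\bar k\le\tau$. By the second bound and Markov's inequality, we may also require that $p_{ab}$ give weight at most $1/L_A$ to the event $\min(n_A,n_B)<\delta L_A/2$.

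We always have $\sigma^2\le\nu(1-\nu)L_A$, and outside that event $\sigma^2\ge\nu(1-\nu)\delta L_A/4$. Eq. (15) then shows that $\langle F_N^{\rm hyp}\rangle$ is within $c_\delta$ of $\frac12\ln[1+\nu(1-\nu)L_A]$ for every $N$. Since $g(\tau)\le\ln\tau+c$, Eq. (11) proves (D).

### B. Minimal entanglement in each sector

For $|S^z_{\rm total}|\le L/4$, Appendix B gives
$$\mathbb P(R^2\le v)\le c\,v/L_A\quad(v>0),\qquad \mathbb E R^2\le2L_A .\tag{22}$$
Let $\xi=\max(1,\sqrt{L_A}/R)$, so that $\mathbb E\xi\le c$. Eqs. (8) and (9) and Jensen's inequality give, for each state,
$$S\ge\ln\big(1+\sqrt{L_A}\sin\vartheta\big)-\ln\langle\xi\rangle-c .$$
Markov's inequality applied to $\langle\xi\rangle$ proves Eq. (20).

For the converse, choose basis states with definite $(a,b)$ and product vectors $|\phi_{ab}\rangle$. Their entropy is exactly $F_m(a,b)$. Eq. (8), concavity and the bound on $\mathbb ER^2$ complete the proof of (E).

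The least possible mean entropy is thus $\mathbb EF_m$, which is the entanglement of formation studied in Ref. [11]. Statement (E) evaluates it for all $(j,m)$ and turns it into a bound on individual states.

In region I we have $\sin^2\vartheta=1/(j+1)$. Almost all reference states with $j\le L_A^\gamma$, $\gamma<1$, therefore have $S\ge\frac{1-\gamma}2\ln L_A-O(1)$. This gives a rigorous lower bound for the log-law reference states seen numerically in Ref. [6]. It also shows that the area-law states seen there at small $j$ become a vanishing fraction as $L_A$ grows.

## V. ABSENCE OF ACCIDENTAL DEGENERACY

So far we have assumed that eigenstates have definite $j$. Degenerate levels could be recombined into less entangled states, as happens for the Slater determinants at $U=0$. We now exclude this in the interacting model.

**(F)** On the open chain with $t\ne0$ and $U\neq0$, for Lebesgue-almost every $(h_1,\dots,h_L)$, the spectrum of $H$ at each fixed electron number is non-degenerate.

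The discriminant of the characteristic polynomial is a polynomial in the fields. It therefore suffices to find one choice of fields for which every eigenspace of $H'=H-U\eta_0$ is a single multiplet. A similar reduction was used for the XY chain in Ref. [18].

Apply the Shiba transformation $f_{i1}=c_{i\uparrow}$, $f_{i2}=-(-1)^ic^\dagger_{i\downarrow}$. Then $\vec\eta_i$ is the spin of the $f$ fermions, and $q_i=2S_i^z$ is their number minus one. Up to a constant,
$$H'_L=-t\sum_{i\alpha}(f^\dagger_{i\alpha}f_{i+1\alpha}+\text{h.c.})+\tfrac12\sum_i(h_iq_i-Uq_i^2).$$

We show by induction on $L$ that the fields can be chosen so that:

1. every eigenspace is a single multiplet;
2. on each multiplet with $j>0$, the projection of $\vec\eta_L$ is $\mu\vec\eta$ with $\mu\neq0$.

For $L=1$, any large $h_1$ works. Now add a site with a large field $h_{L+1}=2\Omega$. Write
$$H'_{L+1}=\Omega q_{L+1}+H_0+V_++V_-,$$
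where $H_0=H'_L-\frac U2q_{L+1}^2$ and $V_+=V_-^\dagger=-t\sum_\alpha f^\dagger_{L+1\alpha}f_{L\alpha}$. An $SU(2)$-invariant Schrieffer–Wolff transformation [19] makes this block diagonal in $q_{L+1}$, with the result
$$\Omega q_{L+1}+H_0+\frac{[V_+,V_-]}\Omega+\frac{[[V_+,H_0],V_-]+\text{h.c.}}{2\Omega^2}+O(\Omega^{-3}).\tag{23}$$
For large $\Omega$, levels from different blocks or different old multiplets are distinct.

*The blocks $q_{L+1}=\pm1$.* Each old multiplet $\psi$ gives one new multiplet. Its component with $q_{L+1}=0$ is $\pm V_\mp\psi/\Omega+O(\Omega^{-2})$. Hence $\langle\eta_{0,L+1}\rangle=t^2\langle\eta_{0,L}\rangle/\Omega^2+O(\Omega^{-3})$, and property 2 persists.

*The block $q_{L+1}=0$.* Commutators of fermion bilinears are bilinear. In Eq. (23) they give only invariant operators on the first $L$ sites and multiples of $q_{L+1}$. These change the old multiplets by $O(1/\Omega)$ and do not couple them to $\vec\eta_{L+1}$.

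The remaining part of $H_0$ that fails to commute with $V_\pm$ is $Q=-\frac U2(q_L^2+q_{L+1}^2)$. By symmetry it contributes a function of $q_L$ plus $J\,\vec\eta_L\cdot\vec\eta_{L+1}$. This contribution vanishes on the two-site triplet. On the two-site singlet it is
$$\Omega^{-2}\langle V_+QV_-+V_-QV_+\rangle=-4t^2U/\Omega^2 .$$
Thus $J=4t^2U/\Omega^2$. For $j>0$, the new multiplets $j\pm\frac12$ are split by $J\mu(j+\frac12)+O(\Omega^{-3})$, which is nonzero. For $j=0$ only one multiplet arises. The new values of $\mu$ tend to $\pm1/(2j+1)$. This closes the induction and proves (F).

At half filling, $m=0$ and $\sin\vartheta=1$ for every $j$. Combining (E) and (F), we find the following for the open chain at any $W>0$. **Almost surely, all but a fraction $ce^{-\tau}$ of the half-filled eigenstates with $S^z_{\rm total}=0$ have $S\ge\frac12\ln L_A-\tau$.**

The coefficient $\frac12$ is attained by the chain itself on an open set of widely separated fields. The eigenstates constructed above can be made arbitrarily close to states coupled one site at a time. For $A=\{1,\dots,L_A\}$, such states have Schmidt rank at most $2a+1$. In the uniform mixture of half-filled $S^z_{\rm total}=0$ states, $\langle\vec\eta_i\cdot\vec\eta_{i'}\rangle\le0$ for $i\ne i'$, so the mean of $a(a+1)$ is at most $3L_A/4$. The mean entropy is then at most $\frac12\ln L_A+c$.

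Statement (F) also bears on the doublon quench of Ref. [6]. The Wigner–Eckart theorem gives $\langle\eta_{0,i}\rangle=0$ in every $m=0$ eigenstate. The infinite-time average of the charge imbalance is therefore exactly zero for any half-filled initial state.

## VI. CONCLUSION

The entanglement gained along an eta-pairing tower is a hypergeometric entropy, up to an error set by the number of pseudo-spin singlets crossing the cut. That number is of order one for almost all towers at any reference density below half filling. The logarithmic gain proposed in Ref. [6] therefore holds for these towers, with the universal coefficient $\frac12$. We have also found the optimal lower bound on entanglement across regions I and II, and shown that the interacting open chain cannot avoid it through degeneracy.

We have not bounded $S_0$ from above at fixed $W$. Whether typical eigenstates remain log-law as $L\to\infty$, or eventually thermalize as argued in Ref. [3], is left open. By Eq. (19), at any fixed reference density below half filling the answer is the same for almost every tower as for its reference state.

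## Appendix A: Proof of the Clebsch–Gordan entropy estimate

For $j=0$ we have $F=\ln(2a+1)$, and Eq. (8) is immediate. Let $j\ge\frac12$, and write $u_x=\langle a,x;b,m-x|j,m\rangle$, which is real. Then $u_x^2$ is the distribution of $X=\eta_{0,A}$. From Eq. (7),
$$\omega^2\asymp\frac{(N+1)(N'+1)(n_A+1)(n_B+1)(k+1)(n+k+1)}{(n+1)^4}.\tag{A1}$$

In the basis $|a,b;i,m\rangle$, the operator $X$ is tridiagonal [14]. Its diagonal entries $\bar x_i$, and its entries $e_i$ between $i-1$ and $i$, are given by
$$\bar x_i=\frac m2+\frac{m\Delta\Lambda}{2i(i+1)},\qquad e_i^2=\frac{(i^2-m^2)(i^2-\Delta^2)(\Lambda^2-i^2)}{4i^2(4i^2-1)},\tag{A2}$$
with $e_i=0$ if either state is absent. Thus $X$ has mean $\bar x=\bar x_j$ and variance $e_j^2+e_{j+1}^2\le c\omega^2$. Eq. (17) gives the upper bound in Eq. (8).

For the lower bound we may assume $\omega\ge1$. Define
$$\kappa=1+\min(k,n_A,n_B,N,N'),\qquad\lambda=\min(\kappa,\omega),\qquad Y=(X-\bar x)/\omega .$$
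We prove below that
$$\omega u_X^2\le c\lambda^4,\tag{A3}$$
$$\omega u_X^2\le \frac c{1-|Y|}\quad\text{when }|Y|<1,\tag{A4}$$
$$\Pr\big(|Y|\ge1-1/d\big)\le c/\sqrt d\quad\text{for integers }2\le d\le\sqrt\lambda .\tag{A5}$$

These estimates bound $\Pr(\omega u_X^2>z)$ by $cz^{-1/2}$ for $1\le z\le\sqrt\lambda$, and by $c\lambda^{-1/4}$ for larger $z$. The probability vanishes beyond $c\lambda^4$. Hence
$$\ln\omega-F_m=\sum_xu_x^2\ln(\omega u_x^2)\le\int_1^\infty\Pr(\omega u_X^2>z)\,\frac{dz}z\le c,$$
which is the lower bound.

### 1. A crude pointwise bound

If $\lambda=\omega$, Eq. (A3) is trivial, so let $\lambda=\kappa$. Up to signs, the list of coefficients is unchanged by $m\to-m$ and by the Regge symmetry $m\leftrightarrow\Delta$ at fixed $j$ and $\Lambda$ [14]. These operations preserve $\omega$ and permute $n_A,n_B,N,N'$ transitively. We may therefore assume that $\kappa-1$ equals $k$ or $N$.

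Let $r=a+x$, $\bar r=2a-r$, $r'=k+N-r$ and $\bar r'=2b-r'$. Write $[y]_z=y(y-1)\cdots(y-z+1)$. Up to factors independent of $x$, the sums of Racah and of Wigner [14] read
$$u_x\propto\frac{1}{\sqrt{r!\,\bar r!\,r'!\,\bar r'!}}\sum_z(-1)^z\binom kz[\bar r]_z[r']_z[r]_{k-z}[\bar r']_{k-z},\tag{A6}$$
$$u_x\propto(-1)^r\sqrt{\frac{\bar r!\,\bar r'!}{r!\,r'!}}\sum_z(-1)^z\binom Nz[r]_z[\bar r+z]_z[r']_{N-z}[\bar r'+N-z]_{N-z}.\tag{A7}$$
We use the first if $\kappa-1=k$ and the second if $\kappa-1=N$. In both cases $u_x^2=w(x)\chi(x)^2$, where $\chi$ is a polynomial of degree less than $2\kappa$ and $w$ is a log-concave probability distribution.

In the first case $w\propto\binom{2a}r\binom{2b}{r'}$ is hypergeometric. In the second, $w\propto\binom{n_B-N+r}{r}\binom{n_A-N+r'}{r'}$ is beta-binomial. Their variances $s^2$ are, respectively,
$$\frac{(n_A+k)(n_B+k)(N+k)(N'+k)}{(n+2k)^2(n+2k-1)},\qquad\frac{(k+N)(n_A-N+1)(n_B-N+1)(n+k-N+2)}{(n-2N+2)^2(n-2N+3)} .$$
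No factor vanishes, since that would force $\omega\le\frac12$. In the second case, $n_{A}-N+1\ge(n_{A}+1)/\kappa$, and likewise for $n_B$. Comparison with Eq. (A1) gives $\omega^2\le c\kappa^3s^2$ in both cases.

Let the interval on which $w\ge\frac12\max w$ contain $\ell$ points. Then $\max w\le2/\ell$. By log-concavity, $w$ falls by at least a factor of two every $\ell$ steps away from its mode, so $s\le c\ell$. Every $x$ in the support is an endpoint of an interval $I$ with $|I|\ge\ell/2$ on which $w\ge w(x)/2$.

The orthonormal discrete Chebyshev polynomial of degree $i$ on $I$ has squared endpoint value
$$\frac{2i+1}{|I|}\prod_{l=1}^i\frac{|I|-l}{|I|+l}\le\frac{2i+1}{|I|}.$$
Expanding $\chi$ in these polynomials and using Cauchy–Schwarz gives the Nikolskii-type bound $\chi(x)^2\le4\kappa^2|I|^{-1}\sum_I\chi^2$. Since $\sum w\chi^2=1$, it follows that $u_x^2\le c\kappa^2/s\le c\kappa^{7/2}/\omega$. This proves Eq. (A3).

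### 2. The classically allowed region

The operator $Z=\vec\eta^{\,2}-C$ acts in the $x$ basis as
$$(Zf)_x=\alpha_{x+1/2}f_{x+1}+\alpha_{x-1/2}f_{x-1}-\beta_xf_x,$$
where
$$\alpha_y^2=\big[(a+\tfrac12)^2-y^2\big]\big[(b+\tfrac12)^2-(m-y)^2\big],\qquad\beta_x=C-a(a+1)-b(b+1)-2x(m-x).$$

We have $Zu=0$. The vector $v=(X-\bar x)u$ has components only at total spin $j\pm1$, where $Z$ equals $2j+2$ or $-2j$. Hence $(Z^2-2Z-4C)v=0$, and $v=Zf$ with $f=(Z-2)v/4C$. Also,
$$(Zv)_x=\alpha_{x+1/2}u_{x+1}-\alpha_{x-1/2}u_{x-1}.$$

Let $y$ lie midway between two neighboring values of $x$, and let the subscripts $\pm$ refer to $y\pm\frac12$. Summation by parts gives
$$T(y)\equiv\sum_{x>y}(x-\bar x)u_x^2=\sum_{x>y}\big[u_x(Zf)_x-f_x(Zu)_x\big]=\alpha_y(u_+f_--f_+u_-).$$
We insert $f$ and use $Zu=0$ to eliminate $u_{y\pm3/2}$. With $\gamma_y=\beta_y-\frac12$, the result is
$$2C\,T(y)=\alpha_y^2(u_+^2+u_-^2)-\gamma_y\alpha_yu_+u_-\ \ge\ \big(\alpha_y^2-\tfrac14\gamma_y^2\big)u_\pm^2 .$$
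The quartic and cubic terms in $y$ cancel in the last bracket, leaving
$$\alpha_y^2-\tfrac14\gamma_y^2=C\big[\omega^2-(y-\bar x)^2\big].$$

Since $2T(y)\le\sqrt{{\rm Var}X}\le c\omega$, we obtain $[\omega^2-(y-\bar x)^2]\,u_\pm^2\le c\omega$. Given $x$, choose $y=x\pm\frac12$ on the side facing $\bar x$. For $\omega\ge1$ and $|Y|<1$, the bracket is at least $\frac34\omega^2(1-|Y|)$. This proves Eq. (A4).

### 3. The turning points

Eq. (A5) is trivial for bounded $\lambda$, so let $\lambda$ be large and $|i-j|\le d\le\sqrt\lambda$. Every linear factor of $e_i^2$ in Eq. (A2) is at least $\kappa-1$ at $i=j$. It therefore changes by a relative amount $O(d/\kappa)$. Eq. (7) gives $\omega=2|e_j|[1+O(1/\kappa)]$.

Eq. (7) also gives $\omega\ge(\kappa-1)(k+1)/(2j+2)$. Together with $|m|,|\Delta|\le j$, this yields
$$|\bar x_i-\bar x_j|\le cd\,\frac{\Lambda}{j}=cd\Big(1+\frac{k+1}j\Big)\le\frac{cd\,\omega}\lambda .$$

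In this range, then, the entries of $Y$ are bounded in modulus by $\varepsilon$ on the diagonal and by $(1+\varepsilon)/2$ off it, with $\varepsilon=cd/\lambda$. The $2d$-th moment of $Y$ is a sum over closed paths that stay in this range. It is at most the corresponding sum with constant entries,
$$\int_0^{2\pi}\frac{d\varphi}{2\pi}\big[\varepsilon+(1+\varepsilon)\cos\varphi\big]^{2d}\le(1+2\varepsilon)^{2d}\int_0^{2\pi}\frac{d\varphi}{2\pi}\Big(\frac{1+|\cos\varphi|}2\Big)^{2d}\le\frac c{\sqrt d},$$
where we used $\varepsilon d\le c$. Markov's inequality and $(1-1/d)^{-2d}\le16$ give Eq. (A5).

## Appendix B: Distribution of the subsystem pseudo-spins

### 1. Fixed singlon pattern

The positions and spins of the singlons commute with $\vec\eta_A$ and $\vec\eta_B$, so we may condition on them. This leaves $M=M_A+M_B$ doublet sites. Given $M$, the number $M_A$ is hypergeometric. For a fixed pattern and admissible $(a,b)$,
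$$\mathbb P(a,b\,|\,\text{pattern})=\frac{d_{M_A}(a)\,d_{M_B}(b)}{d_M(j)},\qquad d_M(j)=\frac{2j+1}{M/2+j+1}\binom M{M/2+j}.$$

The case $M=0$ is trivial. Otherwise, let $B_{l}(a)$ be the binomial probability of $l/2+a$ successes in $l$ trials, with success probability $\zeta=(M+n)/2M$. The ratio of binomial coefficients above equals
$$\frac{B_{M_A}(a)B_{M_B}(b)}{B_M(j)}\Big(\frac{M-n}{M+n}\Big)^k .$$
The maximum of $B_l$ is $\asymp[1+l\zeta(1-\zeta)]^{-1/2}$, and $B_M$ attains its maximum at $j$. Whenever $M_B\ge M/4$, it follows that
$$\mathbb P(a,b\,|\,\text{pattern})\le c\,\frac{(2a+1)(2b+1)}{(2j+1)(M_A+1)}\,B_{M_A}(a)\,e^{-2nk/M}.\tag{B1}$$

### 2. Proof of Eq. (21)

Here $M\ge n\ge\delta L$. By Hoeffding's inequality [20], $|M_A-ML_A/L|\le\delta L_A/8$ except with probability $2e^{-\delta^2L_A/32}$. On this event $M_B\ge M/4$, and Eq. (B1) is at most $c\delta^{-1}B_{M_A}(a)e^{-2\delta k}$. Summing over $a$, and recalling that $k\le L_A$, gives the first bound.

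Under $B_{M_A}$, the variable $2a$ has mean $nM_A/M$. A second use of Hoeffding's inequality shows that $|2a-nL_A/L|\le\delta L_A/4$ and $k\le\delta L_A/4$, except with probability $c_\delta e^{-L_A/c_\delta}$. Both $n_A=2a-k$ and $n_B=n-n_A$ are then at least $\delta L_A/2$.

### 3. Proof of Eq. (22)

We first show that, at fixed $a$,
$$\sum_{b:\,R^2\le v}\frac{(2a+1)(2b+1)}{2j+1}\le cv .\tag{B2}$$
For $j=0$ this is immediate. For $j>0$, put $a'=a+\frac12$ and $b'=b+\frac12$. Heron's formula gives $4CR^2=G_+G_-$, with
$$G_+=(a'+\sqrt C)^2-b'^2,\qquad G_-=b'^2-(a'-\sqrt C)^2 .$$
Since $G_++G_-=4a'\sqrt C$, the condition $R^2\le v$ forces one of these factors to be at most $G=2v\sqrt C/a'$.

Because $\frac13<\sqrt C-j<\frac12$, every allowed $b'$ lies at least $\frac13$ inside the interval $[\,|a'-\sqrt C|,\,a'+\sqrt C\,]$. For the values with $G_+\le G$, the intervals $[b'^2,(b'+\frac13)^2]$ are therefore disjoint and fit in an interval of length $G$. The same holds for $[(b'-\frac13)^2,b'^2]$ when $G_-\le G$. Each of these intervals has length at least $\frac29(2b+1)$. Hence $\sum(2b+1)\le9G$, which is Eq. (B2).

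The radius $R$ is symmetric in $a$ and $b$, so we may exchange $A$ and $B$ if $M_A>M_B$. Eqs. (B1) and (B2) then give
$$\mathbb P(R^2\le v)\le cv\;\mathbb E\Big[\frac1{M_A+1}+\frac1{M_B+1}\Big].\tag{B3}$$

Consider a hypergeometric variable $x$ with population $l$, with $l_1$ marked items and $l_2$ draws. Vandermonde's identity bounds the mean of $1/(x+1)$ by $(l+1)/[(l_1+1)(l_2+1)]$. The expectation in Eq. (B3) is thus at most $(2/L_A)\,\mathbb E[(L+1)/(M+1)]$. If $n\ge L/4$, this is at most $c/L_A$, since $M\ge n$.

If $n<L/4$, the reference states have $K_\uparrow,K_\downarrow\ge L/8$ electrons of each spin. The number of reference states with $D$ doublons, for which $M=n+2D$, is
$$\frac{L!\,d_M(j)}{M!\,(K_\uparrow-D)!\,(K_\downarrow-D)!}\ \propto\ \binom{K_\uparrow}D\binom{L+1-K_\uparrow}{K_\downarrow-D}.$$
So $D$ is also hypergeometric, and $\mathbb E[1/(M+1)]\le\mathbb E[1/(D+1)]\le c/L$. This proves the first part of Eq. (22).

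For the second part, write $R^2=\vec\eta_A^{\,2}+\frac14-(\vec\eta_A\cdot\vec\eta)^2/C$, dropping the last term if $j=0$. The trace over a sector is invariant under permutations of the sites, so $\mathbb E\,\vec\eta_A\cdot\vec\eta=CL_A/L$. By Jensen's inequality,
$$\mathbb ER^2\le\frac14+\mathbb E\,\vec\eta_A^{\,2}-\frac{CL_A^2}{L^2}=\frac14+\frac{L_AL_B}L\,\mathbb E\big(\vec\eta_1^{\,2}-\vec\eta_1\cdot\vec\eta_2\big)\le2L_A .$$
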